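\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of blow-up for the two-component Camassa-Holm system with cubic nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yan, Qiao and Zhang found a pointwise condition on the initial data under which an integrable two-component Camassa-Holm system with cubic nonlinearity blows up. We give a short proof of their theorem, including the estimates of the blow-up time and rate, by comparing the Jacobian of the flow with a parabola. The proof works directly in $H^s$, $s>\frac12$, needs no sign assumption, and lowers their constant from $\frac32$ to $\frac4{27}$. We also derive their precise blow-up scenario without transport estimates, and show that every non-stationary strong solution with nonnegative integrable momenta blows up.
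\end{abstract}

\section{Introduction}
The Camassa-Holm equation \cite{CH}
\[
m_t+um_x+2u_xm=0,\qquad m=u-u_{xx},
\]
is an integrable shallow water model whose smooth solutions can break in finite time \cite{CE}. Singularities also form \cite{GLOQ} in its cubic counterpart, the Fokas-Olver-Rosenau-Qiao equation
\begin{equation}\label{forq}
m_t+\big((u^2-u_x^2)m\big)_x=0,\qquad m=u-u_{xx}.
\end{equation}
Song, Qu and Qiao \cite{SQQ} introduced an integrable two-component system that becomes \eqref{forq} when $v\equiv u$. Its Cauchy problem is
\begin{equation}\label{sys}
\left\{\begin{array}{l}
m_t+(Wm)_x=0,\qquad n_t+(Wn)_x=0,\\[2pt]
m(0,x)=m_0(x),\qquad n(0,x)=n_0(x),
\end{array}\right.
\end{equation}
where $m=u-u_{xx}$, $n=v-v_{xx}$, and the velocity and its slope are
\[
W\triangleq(uv-u_xv_x)-(uv_x-u_xv),\qquad
M\triangleq W_x=(u_xn+v_xm)+(un-vm).
\]
For integrable data we write $H_1\triangleq\|m_0\|_{L^1}$ and $H_2\triangleq\|n_0\|_{L^1}$.

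The main theorem of Yan, Qiao and Zhang \cite[Theorem 4.3]{YQZ} concerns nonnegative data in $H^s\cap L^1$, $s>\frac12$. It says that if both momenta are positive at $x_0$ and
\[
M(0,x_0)<-\sqrt{2\delta\,(m_0+n_0)(x_0)},\qquad \delta=\tfrac32(H_1+H_2)^3,
\]
then the solution blows up no later than an explicit time $T_1$. It also estimates the rate when blow-up occurs exactly at $T_1$. Their proof is in the line of \cite{GLOQ}; see \cite{AHQ} for a later use of this method. A five-step induction on $s$ first gives a continuation criterion, which yields the precise blow-up scenario and allows a reduction to $s\ge3$. They then derive a transport equation for $M$, estimate its four nonlocal terms, and analyze a Riccati-type system for $M$ and $m+n$.

Our proof needs none of these steps. Let $J$ be the Jacobian of the flow of $W$. Then $J_t$ depends on time only through the distances between characteristics, and these distances change at speed at most $H_1H_2$ (see Lemmas \ref{flow} and \ref{key} below). One integration puts $J$ under a parabola that vanishes at $T_1$. Since $J>0$, the theorem follows (see Theorem \ref{main} below). We never differentiate $M$ or $J_t$, so no extra regularity is required.

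The closest earlier works are \cite{GL} and \cite{KR2}. Gao and Liu \cite{GL} treated the scalar equation \eqref{forq} in Lagrangian coordinates for $m_0\in C_c^k$, $k\ge1$. They identified blow-up with the vanishing of the Jacobian, and proved that it occurs if $m_0u_{0,x}<0$ and $|m_0|u_{0,x}^2>\frac12\|m_0\|_{L^1}^3$ at some point. The idea of using $L^1$ bounds to force the Jacobian to vanish is taken from them. Karlsen and Rybalko \cite{KR2} extended the Lagrangian theory, with blow-up criteria, to \eqref{sys} in $C^k\cap W^{k,1}$. The identities of Lemma \ref{flow}, and the Lipschitz dependence of the kernels on the flow, appear in their construction of solutions. We claim no priority for these ingredients or for sign-free criteria as such. Our contribution is to reduce the full theorem of \cite{YQZ} to one estimate of relative speeds, with no Lagrangian existence theory. In addition, we obtain the blow-up scenario for every real $s>\frac12$ from a single bootstrap (see Theorem \ref{scenario} below), and we determine which nonnegative integrable data blow up (see Theorem \ref{all} below). Neither of these two results is used in the proof of Theorem \ref{main}.

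Section 2 recalls local well-posedness, the only result about \eqref{sys} that we use without proof. Section 3 contains the blow-up results.

\section{Local well-posedness}
The following is \cite[Theorem 1.1]{KR1}, after the reflection $x\mapsto-x$ and in terms of the momenta; see also \cite{MM}.

\begin{theorem}\label{lwp}
Let $m_0,n_0\in H^s(\R)$ with $s>\frac12$. There is a time $\tau>0$, depending only on $s$ and an upper bound for $\|m_0\|_{H^s}+\|n_0\|_{H^s}$, such that \eqref{sys} has a unique solution with
\[
m,n\in C([0,\tau];H^s(\R))\cap C^1([0,\tau];H^{s-1}(\R)).
\]
\end{theorem}

From now on $(m,n)$ denotes the maximal solution and $[0,T)$ its interval of existence. If $T<\infty$, Theorem \ref{lwp} shows that $\|m(t)\|_{H^s}+\|n(t)\|_{H^s}\to\infty$ as $t\to T$, and we say that the solution blows up at time $T$.

\section{Blow-up}
Set $a\triangleq u+u_x$ and $b\triangleq v-v_x$. Then
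\begin{equation}\label{ab}
a_x=a-m,\qquad b_x=n-b,\qquad W=ab,\qquad M=an-bm,
\end{equation}
and the first two equations give
\begin{equation}\label{green}
a(t,x)=\int_x^\infty e^{x-z}m(t,z)\,dz,\qquad
b(t,x)=\int_{-\infty}^x e^{y-x}n(t,y)\,dy.
\end{equation}
Since $W\in C([0,T);H^{s+1})$, both $W$ and $M$ are continuous and bounded on $[0,\tau]\times\R$ for every $\tau<T$. Hence the equation
\[
q_t(t,x)=W(t,q(t,x)),\qquad q(0,x)=x,
\]
defines a $C^1$ family of increasing diffeomorphisms of $\R$, with Jacobian
\begin{equation}\label{jac}
J(t,x)\triangleq q_x(t,x)=\exp\Big(\int_0^tM(\tau,q(\tau,x))\,d\tau\Big)>0,\qquad 0\le t<T.
\end{equation}
We write $f\circ q$ for $f(t,q(t,x))$, and put $A\triangleq a\circ q$ and $B\triangleq b\circ q$.

\begin{lemma}\label{flow}
Let $m_0,n_0\in H^s(\R)$ with $s>\frac12$. On $[0,T)\times\R$ we have
\begin{gather}
(m\circ q)J=m_0,\qquad (n\circ q)J=n_0,\label{mass}\\
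J_t=n_0A-m_0B,\label{Jt}\\
A=\int_x^\infty e^{q(t,x)-q(t,z)}m_0(z)\,dz,\qquad
B=\int_{-\infty}^x e^{q(t,y)-q(t,x)}n_0(y)\,dy.\label{AB}
\end{gather}
\end{lemma}

\begin{proof}
Given $\phi\in C_c^1(\R)$, define $\psi$ by $\psi(t,q(t,x))=\phi(x)$. Then $\psi$ is $C^1$, has compact support in each strip $[0,\tau]\times\R$ with $\tau<T$, and satisfies $\psi_t+W\psi_x=0$. As $m$ and $Wm$ are continuous, we may test \eqref{sys} with $\psi$. Thus $\int m\psi\,dx=\int(m\circ q)J\phi\,dx$ is independent of $t$, and likewise for $n$. This proves \eqref{mass}. Now \eqref{Jt} follows from $J_t=(M\circ q)J$ and \eqref{ab}, while \eqref{AB} is \eqref{green} after a change of variables.
\end{proof}

We first apply these identities to the blow-up scenario. A reader interested only in Theorem \ref{main} may go directly to Lemma \ref{key}. We need three standard properties of Sobolev spaces on $\R$.

\begin{proposition}\label{sob}
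Let $r>\frac12$.
\begin{itemize}
\item[(i)] If $0\le\sigma\le r$, then $\|fg\|_{H^\sigma}\le C\|f\|_{H^r}\|g\|_{H^\sigma}$.
\item[(ii)] If $F\in C^\infty(\R)$ and $F(0)=0$, then $f\mapsto F(f)$ maps bounded subsets of $H^r$ to bounded subsets of $H^r$.
\item[(iii)] If $0\le\sigma\le1$ and $h$ is a $C^1$ diffeomorphism of $\R$ with $L^{-1}\le h'\le L$, then $\|f\circ h\|_{H^\sigma}\le C(\sigma,L)\|f\|_{H^\sigma}$.
\end{itemize}
\end{proposition}

For (i) and (ii) see \cite[Chapter 2]{BCD}. Property (iii) follows from a change of variables for $\sigma=0,1$, and by interpolation in between.

The next theorem recovers \cite[Theorems 4.1 and 4.2]{YQZ}.

\begin{theorem}\label{scenario}
Let $m_0,n_0\in H^s(\R)$ with $s>\frac12$. If $T<\infty$, then
\begin{equation}\label{crit}
\inf_{[0,T)\times\R}J=0\qquad\text{and}\qquad
\int_0^T\|m(t)\|_{L^\infty}\|n(t)\|_{L^\infty}\,dt=\infty.
\end{equation}
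Moreover, the solution blows up at a finite time $\tau\in(0,T]$ if and only if
\[
\liminf_{t\to\tau^-}\,\inf_{x\in\R}M(t,x)=-\infty.
\]
\end{theorem}

\begin{proof}
Suppose that $T<\infty$ and $J\ge c>0$. All bounds below are uniform in $t\in[0,T)$. By \eqref{mass}, $\int m^2dx=\int m_0^2J^{-1}dx$ is bounded, and so is $\int n^2dx$. Thus $a,b$ are bounded in $H^1\subset L^\infty$, and $J$ is bounded above by \eqref{Jt}. Proposition \ref{sob}(iii) therefore applies to $q(t,\cdot)$ and its inverse. In particular, $A,B$ are bounded in $H^1$.

From \eqref{ab}, \eqref{mass} and \eqref{Jt} we get
\[
J-1=\int_0^t(n_0A-m_0B)\,dt',\qquad A_x=JA-m_0,\qquad B_x=n_0-JB.
\]
If $A,B$ are bounded in the algebra $H^r$, where $\frac12<r\le s$, then the first identity bounds $J-1$ in $H^r$, and the other two bound $A,B$ in $H^{r+1}$. Starting from $r=\min\{1,s\}$ and repeatedly replacing $r$ by $\min\{r+1,s\}$, we find that $J-1$ is bounded in $H^s$. Since $J\ge c$, Proposition \ref{sob}(ii) bounds $J^{-1}-1$ in $H^s$ as well. With $k=\lfloor s\rfloor$, Proposition \ref{sob}(i) now shows that
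\[
(\partial_x^km)\circ q=(J^{-1}\partial_x)^k(J^{-1}m_0)
\]
is bounded in $H^{s-k}$. By (iii), so is $\partial_x^km$. Hence $m$, and likewise $n$, is bounded in $H^s$, which contradicts $T<\infty$.

So $T<\infty$ implies $\inf J=0$. The second part of \eqref{crit} follows from \eqref{jac}, because $|M|\le2\|m\|_{L^\infty}\|n\|_{L^\infty}$ by \eqref{ab} and \eqref{green}. Formula \eqref{jac} also shows that $M$ is unbounded below on $[0,T)\times\R$ when $T<\infty$. Since $M$ is bounded on $[0,\tau]\times\R$ for every $\tau<T$, the last assertion follows.
\end{proof}

The blow-up result with respect to the initial data rests on the following estimate.

\begin{lemma}\label{key}
Let $m_0,n_0\in H^s(\R)\cap L^1(\R)$ with $s>\frac12$. On $[0,T)\times\R$ we have
\[
|J_t(t,x)-M(0,x)|\le H_1H_2\big(H_1|n_0(x)|+H_2|m_0(x)|\big)\,t.
\]
\end{lemma}

\begin{proof}
By \eqref{AB},
\begin{equation}\label{speed}
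q_t(t,x)=AB=\iint_{\R^2}\mathbf 1_{\{y<x<z\}}\,e^{q(t,y)-q(t,z)}\,n_0(y)m_0(z)\,dy\,dz.
\end{equation}
The weight multiplying $n_0(y)m_0(z)$ lies in $[0,1]$, so $|q_t(t,x)-q_t(t,x')|\le H_1H_2$ for all $x,x'$. Each exponent in \eqref{AB} therefore differs from its initial value by at most $H_1H_2t$. These exponents are nonpositive, and the exponential is $1$-Lipschitz on $(-\infty,0]$. Hence
\[
|A(t,x)-A(0,x)|\le H_1^2H_2\,t,\qquad |B(t,x)-B(0,x)|\le H_1H_2^2\,t.
\]
Insert these bounds in \eqref{Jt} and use $J_t(0,x)=M(0,x)$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $m_0,n_0\in H^s(\R)\cap L^1(\R)$ with $s>\frac12$, and let $\delta\ge\frac4{27}(H_1+H_2)^3$. Given $x_0\in\R$, set $M_0\triangleq M(0,x_0)$ and $N_0\triangleq|m_0(x_0)|+|n_0(x_0)|$. If
\begin{equation}\label{cond}
M_0<-\sqrt{2\delta N_0},
\end{equation}
then the solution blows up at a time
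\[
T\le T_1\triangleq-\frac{M_0+\sqrt{M_0^2-2\delta N_0}}{\delta N_0}.
\]
Moreover, $(T_1-t)M(t,q(t,x_0))<-1$ for all $t\in[0,T)$. In particular, if $T=T_1$, then
\[
\limsup_{t\to T^-}\,(T-t)M(t,q(t,x_0))\le-1.
\]
\end{theorem}

\begin{proof}
Since $M_0\ne0$, we have $N_0>0$, and hence $\delta>0$. By \eqref{cond}, the polynomial
\[
P(t)\triangleq1+M_0t+\tfrac12\delta N_0t^2
\]
has two roots $0<T_1<T_2$. The inequality of arithmetic and geometric means gives $H_1^2H_2\le\delta$ and $H_1H_2^2\le\delta$. So Lemma \ref{key} and $J(0,x_0)=1$ yield
\[
J_t(t,x_0)\le P'(t),\qquad 0<J(t,x_0)\le P(t),\qquad 0\le t<T.
\]
As $P(T_1)=0$, this forces $T\le T_1$. Then $P'<0$ on $[0,T)$, and so
\[
M(t,q(t,x_0))=\frac{J_t(t,x_0)}{J(t,x_0)}\le\frac{P'(t)}{P(t)}
=-\frac1{T_1-t}-\frac1{T_2-t}<-\frac1{T_1-t}.\qedhere
\]
\end{proof}

\begin{remark}
For $m_0,n_0\ge0$ and $\delta=\frac32(H_1+H_2)^3$, Theorem \ref{main} gives every assertion of \cite[Theorem 4.3]{YQZ}. Note that $T_1=2/\big(|M_0|+\sqrt{M_0^2-2\delta N_0}\big)$ increases strictly with $\delta$. Since a smaller $\delta$ is admissible, blow-up in fact occurs strictly before the time given in \cite{YQZ}.
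\end{remark}

Finally, formula \eqref{speed} shows that in the setting of \cite{YQZ} the condition \eqref{cond} is needed only for the estimates of time and rate. Blow-up itself already follows from $m_0,n_0\ge0$ and $m_0(x_0)n_0(x_0)>0$.

\begin{theorem}\label{all}
Let $m_0,n_0\in H^s(\R)\cap L^1(\R)$ be nonnegative, with $s>\frac12$. If $n_0(y)m_0(z)>0$ for some $y<z$, then $T<\infty$. Otherwise the solution is stationary.
\end{theorem}

\begin{proof}
If there is no such pair, then $W(0,\cdot)=0$ by \eqref{speed}, so $(m_0,n_0)$ is a stationary solution. If there is one, then by continuity of the data
\[
H_3\triangleq\iint_{y<z}e^{q(t,y)-q(t,z)}n_0(y)m_0(z)\,dy\,dz>0.
\]
This is the known conserved quantity $\int m(v-v_x)\,dx$. Indeed, $q_t$ is bounded and vanishes as $|x|\to\infty$, so \eqref{Jt} and \eqref{AB} give
\[
\frac{dH_3}{dt}=\int_\R q_t\,(n_0A-m_0B)\,dx=\int_\R q_t\,q_{tx}\,dx=0.
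\]

Suppose that $T=\infty$. By \eqref{speed}, $0\le q_t(t,x)\le H_2\int_x^\infty m_0$. Thus for $y\le x$,
\[
y\le q(t,y)\le q(t,x)\le x+tH_2\int_x^\infty m_0(z)\,dz.
\]
Since $x$ may be taken arbitrarily large, $q(t,y)/t\to0$ as $t\to\infty$ for every $y$.

Choose $x_1<\dots<x_{k-1}$ cutting $\R$ into $k$ intervals, on each of which $m_0$ has integral $H_1/k$. The pairs $y<z$ lying in a common interval contribute at most $H_1H_2/k$ to $H_3$. Almost every other pair is separated by some $x_j$, so \eqref{speed} gives
\[
H_3\le\frac{H_1H_2}{k}+\sum_{j=1}^{k-1}q_t(t,x_j).
\]
Averaging over $[0,t]$ and letting $t\to\infty$, we obtain $H_3\le H_1H_2/k$ for every $k$. This contradicts $H_3>0$.
\end{proof}

\end{document}
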